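\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\VV}{\mathbb V}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\fr}{\mathfrak}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill{\bf Q.E.D.}\medskip}

\title{\Large\bf Compact quaternionic K\"ahler manifolds with closed torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ivanov proved that a QKT manifold of dimension at least 8 with parallel torsion $T$ and with $dT$ of type (2,2) is locally HKT or quaternionic K\"ahler. We determine what happens on compact manifolds with closed torsion when parallelism is dropped. The same conclusion holds in every dimension $4n\ge 8$ except 16. In dimension 16 it fails, and the exceptions have exactly two universal covers up to scale. In no dimension can compactness be weakened to completeness, or closedness to the (2,2) condition. We also replace parallelism in Ivanov's local theorem by a necessary and sufficient condition.
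\end{abstract}

\section{Introduction and statement of the results}

Let $(M,g)$ be a Riemannian manifold of dimension $4n$, and let $Q\subset End(TM)$ be locally spanned by orthogonal almost complex structures $J_1,J_2,J_3=J_1J_2=-J_2J_1$. A QKT connection is a metric connection $\nabla$ preserving $Q$ whose torsion $T$ is a 3-form of type (1,2)+(2,1) for each $J_\alpha$. The structure is {\it strong} if $dT=0$. It is quaternionic K\"ahler (QK) if $T=0$, and locally hyper K\"ahler with torsion ({\it locally HKT}) if $\nabla$ is flat on $Q$. We call it {\it proper} if it is neither QK nor locally HKT.

Strong QKT manifolds are the target spaces of classical (4,0) sigma models coupled to supergravity. They were introduced by Howe, Opfermann and Papadopoulos \cite{HOP}, who gave examples in dimension 4. There they are plentiful: any metric with a co-closed 1-form defines one \cite{Iv}.

For $n>1$, Ivanov \cite{Iv} characterised the metrics admitting a QKT connection and proved its uniqueness. Mart\'\i n Cabrera and Swann \cite{MS} simplified the characterisation. Extending a result of \cite{OP} on naturally reductive spaces, Ivanov also showed that no proper QKT manifold has $\nabla T=0$ and $dT$ of type (2,2) \cite[Theorem 4.3]{Iv}. Ivanov and Minchev \cite{IM} proved compact rigidity under integral conditions on scalar curvatures. More recently, geometries with closed and parallel torsion were classified in \cite{MoS}, and compact strong HKT manifolds were studied in \cite{BFGV}. We know of no earlier compact proper strong QKT manifold with $n>1$, and of no earlier theorem excluding one without further assumptions on the torsion or curvature.

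Our main result settles this case (Theorems~\ref{ex} and \ref{main}). {\it A compact proper strong QKT manifold of dimension $4n\ge8$ exists if and only if $n=4$. Its universal cover is then homothetic to one of two explicit homogeneous spaces, and both have compact quotients.} One of the quotients is a solvmanifold. In contrast, invariant strong HKT structures on solvmanifolds are hyper K\"ahler \cite{BFGV}.

Both hypotheses are needed. In every dimension $4n\ge8$ there are complete proper strong QKT manifolds (Remark 1), and compact proper QKT manifolds with $dT$ of type (2,2) (Proposition~\ref{weak}). Under the (2,2) condition alone, the conclusion of Ivanov's theorem is equivalent to the vanishing of one contraction of $\nabla T$ (Theorem~\ref{local}).

The proof starts from the torsion-free connection of Poon and Swann \cite{PS} and from a symmetric tensor $h$ found in \cite{HOP}. On a compact proper strong QKT manifold the kernel of $h$ is a Riemannian foliation with locally HKT leaves. We show that the leaves are flat, by adapting to foliations the parallel vector field known on compact strong HKT manifolds \cite{GJS,BFGV}. The transverse geometry is then symmetric, and the problem reduces to the existence of lattices in certain Lie groups.

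\section{The torsion-free connection of a QKT manifold}

Throughout, $M$ is connected and $n>1$. We put $J_0=id$. The index $a$ runs from 0 to 3, $(\alpha,\beta,\gamma)$ is a cyclic permutation of $(1,2,3)$, and $J$ stands for any $J_\alpha$. Pointwise computations use a basis of $Q$ which is parallel at the point. For an orthonormal frame $(e_i)$ we write
$$
F_\alpha=g(\cdot,J_\alpha\cdot),\quad t(X)=\tfrac12\sum_iT(JX,e_i,Je_i),\quad
Y_\alpha=Y\wedge J_\alpha Y+J_\beta Y\wedge J_\gamma Y.
$$
A bilinear form is {\it $Q$-invariant} if every $J_\alpha$ preserves it. A 2-form is $Q$-invariant exactly when it vanishes on all the bivectors $Y_\alpha$.

Every QKT manifold has a torsion-free connection $D$ inducing on $Q$ the same connection as $\nabla$ \cite[Section 5]{PS}. In terms of $D$, the QKT condition is linear in the metric.

\begin{pro}\label{lin}
Let $D$ be a torsion-free connection preserving $Q$, let $g$ be a $Q$-invariant metric, and put $A_X=D_Xg$. Then $g$ has a QKT connection agreeing with $D$ on $Q$ if and only if
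\begin{equation}\label{first}
A_X(Y,Y)=\sum_aA_{J_aY}(J_aY,X).
\end{equation}
In this case
\begin{equation}\label{nab}
g(\nabla_XY-D_XY,Z)=\tfrac12\sum_aA_{J_aY}(J_aZ,X),
\end{equation}
\begin{equation}\label{TA}
T(J_\alpha X,Y_\alpha)=-A_X(Y,Y),\qquad t(X)=-\tfrac14\tr A_X.
\end{equation}
\end{pro}
\pf If $\nabla$ exists, computing $dF_\alpha$ with both connections gives
\begin{equation}\label{dF}
T(JX,JY,JZ)=A_X(Y,JZ)+A_Y(Z,JX)+A_Z(X,JY).
\end{equation}
Put $c_a=A_{J_aY}(J_aY,X)$. Apply (\ref{dF}) with $J_1$ to $(X,Y,J_1Y)$ and $(X,J_2Y,J_3Y)$, and with $J_2$ to $(J_3X,Y,J_1Y)$. We get
\begin{align*}
T(J_1X,Y,J_1Y)&=c_0+c_1-A_X(Y,Y),\\
T(J_1X,J_2Y,J_3Y)&=c_2+c_3-A_X(Y,Y)=-c_0-c_1.
\end{align*}
These equalities imply (\ref{first}) and (\ref{TA}).

Conversely, assume (\ref{first}), define $\nabla$ by (\ref{nab}), and denote the right side by $b(X,Y,Z)$. Since $2b(X,Y,Y)=A_X(Y,Y)$, the connection is metric. Since $2b(X,Y,X)=A_Y(X,X)=2b(Y,X,X)$, its torsion is a 3-form. Finally $b$ is $Q$-invariant in $(Y,Z)$, so $\nabla=D$ on $Q$ and $T$ has no (3,0)-part. By uniqueness \cite[Theorem 2.2]{Iv}, this is the QKT connection. \qed

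\section{Curvature when $dT$ is of type (2,2)}

Let $dT$ be of type (2,2) for each $J_\alpha$. By \cite{HOP}, the Ricci forms $\rho_\alpha=\frac12\sum_iR(\cdot,\cdot,e_i,J_\alpha e_i)$ satisfy
$$
\rho_\alpha=n\,h(\cdot,J_\alpha\cdot)
$$
for a $Q$-invariant symmetric tensor $h$. Thus $M$ is locally HKT exactly when $h=0$. Put
$$
R_h(X,Y)Z=\tfrac14\sum_a\{h(J_aY,Z)J_aX-h(J_aX,Z)J_aY\}+\tfrac12\sum_\alpha h(X,J_\alpha Y)J_\alpha Z.
$$
For $h>0$ this is the curvature tensor of $\HH P^n$, so by linearity it always satisfies the first Bianchi identity. We also put $\Delta_X=\sum_aD^2_{J_aX,J_aX}$.

The first two assertions below are essentially known, see \cite[Section 2.6]{Be}.

\begin{pro}\label{curv}
We have $Dh=0$, and $R^0=R^D-R_h$ is a $Q$-invariant $End(TM)$-valued 2-form. If $dT=0$, then
\begin{equation}\label{E}
\Delta_Xg=2h(X,X)\,g-2g(X,X)\,h.
\end{equation}
\end{pro}
\pf The Bianchi identity of the bundle $Q$ is (\ref{dF}) with $A$ replaced by $Dh$ and $T$ by zero. The computation leading to (\ref{TA}) gives $Dh=0$.

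Let $x$ run over the four vectors $J_aX$ and $y$ over the $J_aY$. The values of $R^0$ commute with $Q$, so the first Bianchi identity yields $\sum_yR^0(X,y)y=J_\alpha R^0(Y_\alpha)X$ for each $\alpha$. This endomorphism commutes with $J_1$ (take $\alpha=1$) and anticommutes with it (take $\alpha=2$). Hence it vanishes. So $R^0$ is $Q$-invariant, and
\begin{equation}\label{jac}
\sum_yR^D(X,y)y=h(Y,Y)X+2\sum_yh(X,y)y.
\end{equation}
Differentiating (\ref{first}), we get $\Delta_Xg(Y,Y)=\sum_{x,y}(D^2_{x,y}g)(x,y)$. The Ricci identity and (\ref{jac}) then give
$$
\Delta_Xg(Y,Y)-\Delta_Yg(X,X)=4h(X,X)|Y|^2-4h(Y,Y)|X|^2.
$$
Differentiating (\ref{TA}), we get $dT(X_1,Y_1)=-\Delta_Xg(Y,Y)-\Delta_Yg(X,X)$, and (\ref{E}) follows. \qed

The next theorem contains \cite[Theorem 4.3]{Iv}, whose proof it refines.

\begin{thm}\label{local}
A QKT manifold with $n>1$ and $dT$ of type (2,2) is locally HKT or QK if and only if the following quadratic form vanishes:
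$$
\Theta(X)=\sum_a(\nabla_{J_aX}t)(J_aX)-\sum_i(\nabla_{e_i}T)(J_1e_i,X_1).
$$
\end{thm}
\pf Put $P(X,Y)=\sum_a(\nabla_{J_aX}T)(J_1J_aX,Y_1)$. The formula for $R(X,Y,Z,U)-R(Z,U,X,Y)$ in \cite[Section 3]{Iv} gives
$$
P(X,Y)-P(Y,X)=2R(X_1,Y_1)-2R(Y_1,X_1).
$$
Here $R(X_1,Y_1)=-2h(X,X)|Y|^2$, because the $\fr{sp}(n)$-part of the curvature vanishes on $Y_1$. The trace in $Y$ is $\Theta(X)=(\tr h)|X|^2-4n\,h(X,X)$. So $\Theta=0$ if $h=0$, and clearly also if $T=0$.

Conversely, let $\Theta=0$ and $h\ne0$. As $h$ is $D$-parallel, it vanishes nowhere, and $g=uh$ for a function $u$. For $Y$ orthogonal to all $J_aX$, (\ref{first}) gives $du(X)=0$. Hence $A=0$ and $T=0$. \qed

\begin{pro}\label{weak}
Every compact QK manifold $(M,g_0)$ with $n>1$ and non-zero scalar curvature carries proper QKT metrics with $dT$ of type (2,2).
\end{pro}
\pf Take $D=\nabla^{g_0}$, so that $h$ is a non-zero multiple of $g_0$. For a function $u$, consider the form $X\mapsto\Delta_Xu$ in place of $g$. By the Ricci identity, the right side of (\ref{first}) exceeds the left by
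$$
du\Big(\sum_yR^D(X,y)y-\sum_\alpha R^D(Y_\alpha)J_\alpha X\Big).
$$
For $X$ orthogonal to all $J_aY$ this equals $-2h(Y,Y)du(X)$, twice the corresponding excess for $uh$. For $X=J_aY$, (\ref{first}) is automatic. Hence
$$
g(X,X)=g_0(X,X)+\varepsilon\big(\Delta_Xu-2u\,h(X,X)\big)
$$
is a QKT metric for small $\varepsilon$, with unchanged Ricci forms. Choose $u$ so that $g$ is not proportional to $h$. Then $g$ is proper.

The covariant exterior derivative of $(F_\alpha)$ has (2,1)-part $\pm iT^{2,1}$ with respect to $J_\alpha$, by (\ref{dF}). Differentiating again shows that $(dT)^{3,1}$ is a multiple of the (3,1)-part of $\rho_\beta\wedge F_\gamma-\rho_\gamma\wedge F_\beta$. This part vanishes, since all four factors have type (2,0)+(0,2). \qed

\section{Strong QKT manifolds over Wolf spaces}

Let $(N,\check g)$ be a non-compact Wolf space \cite{Wo} of dimension $4m$, with isometry algebra $\fr g$. For $m=1$ we mean $\R H^4$ or $\C H^2$. The isotropy algebra at $z\in N$ has an ideal $\fr{sp}(1)_z$ defining the quaternionic structure.

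\medskip\noindent{\bf Definition.} An {\it admissible triple} $(\fr g,\VV,\Lambda)$ consists of a real $\fr g$-module $\VV$ with an invariant scalar product of signature $(4k,4k)$, $k\ge1$, and a maximal isotropic subspace $\Lambda$. We require that $\fr{sp}(1)_z$ act trivially on a maximal negative definite subspace $V_-(z)$, and as a quaternionic structure on $V_+(z)=V_-(z)^\perp$.
\medskip

We use the standard description of generalized metrics \cite{GS}. Put $V=\VV/\Lambda$, and identify $\VV$ with $V\oplus V^*$ so that $\Lambda=V^*$ and $\langle Y+\xi,Y+\xi\rangle=\xi(Y)$. Then
\begin{equation}\label{graph}
V_\pm(z)=\{Y^\pm=Y+(B\pm G)(Y,\cdot):Y\in V\}
\end{equation}
for a Euclidean product $G=G(z)$ and a 2-form $B=B(z)$ on $V$. On $N\times V$ put
\begin{equation}\label{model}
g=\check g+G,\qquad T=dB,
\end{equation}
and let $Q$ be $\fr{sp}(1)_z$ acting on $T_zN\oplus V_+(z)\cong T_zN\oplus V$. Rescaling $\check g$ changes this structure by a homothety, as one sees by dilating $V$.

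\begin{pro}\label{con}
Every admissible triple defines a complete proper strong QKT manifold of dimension $4(m+k)$.
\end{pro}
\pf Let $X,X'$ be vector fields on $N$ and $Y,Z\in V$. Define $\Psi_X$ by $2G(\Psi_XY,Z)=(\partial_XG+\partial_XB)(Y,Z)$. For $\nabla=\nabla^g+\frac12T$, the Koszul formula gives
$$
\nabla_XX'=\nabla^{\check g}_XX',\quad\nabla_XY=\Psi_XY,\quad\nabla_YX=\Psi_X^*Y,\quad g(\nabla_YZ,X)=-G(\Psi_XZ,Y),
$$
and $\nabla_YZ$ is tangent to $N$. From (\ref{graph}),
\begin{equation}\label{der}
\partial_XY^+=(\Psi_XY)^+-(\Psi_XY)^-.
\end{equation}
So $\nabla_X$ is the canonical connection of the homogeneous bundle $TN\oplus V_+$, and it preserves $Q$. Moreover $-\Psi_X$ is the block $V_+\to V_-$ of the transvection $X\in\fr g$. Bracketing with $\fr{sp}(1)_z$ gives $\Psi_{JX}=-\Psi_XJ$. Hence $\nabla_Y$ commutes with $J$, and $T(X,Y,Z)=G(\Psi_XY,Z)-G(\Psi_XZ,Y)$ has no (3,0)-part. Neither $T$ nor the curvature of $Q$ vanishes. The metric is complete because $N$ is and $G$ depends only on $z$. \qed

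\noindent{\bf Remark 1.} Take $\fr g=\fr{sp}(1,1)$, $\VV=\HH^{1,1}\otimes\R^{n-1}$ and $\Lambda=\ell\otimes\R^{n-1}$, with $\ell$ an isotropic quaternionic line. This gives a complete proper strong QKT manifold in every dimension $4n\ge8$.
\medskip

Two triples are of special interest. Both give manifolds of dimension 16.

I) Let $\fr g=\fr{so}(4,1)$ and $\VV=(\R^{4,1}\otimes\R^3)\oplus\R^{0,9}$, and let $\Lambda$ contain $\ell\otimes\R^3$ for a null line $\ell$. Such a $\Lambda$ is unique up to $O(9)$. The resulting space $M_I$ is given, for $y>0$ and $\alpha,j=1,2,3$, by
\begin{align*}
g&=y^{-2}\Big(dy^2+\sum_\alpha dx_\alpha^2\Big)+y^2\sum_jdp_j^2+\sum_{\alpha,j}(dq_{\alpha j}+x_\alpha dp_j)^2,\\
T&=\sum_{\alpha,j}dx_\alpha\wedge dq_{\alpha j}\wedge dp_j.
\end{align*}

II) Let $\fr g=\fr{su}(2,2)$, $\VV=\C^{2,2}\otimes_\C\C^2$ and $\Lambda=U\otimes_\C\C^2$, with $U$ an isotropic complex plane. We denote the resulting space by $M_{II}$.

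The tensor $h$ has rank 4 on $M_I$ and rank 8 on $M_{II}$.

\begin{thm}\label{ex}
Both $M_I$ and $M_{II}$ cover compact proper strong QKT manifolds.
\end{thm}
\pf The QKT structure is preserved by translations of $V$, and by connected subgroups of $O(\VV)$ normalising $\fr g$ and stabilising $\Lambda$. It suffices to find a cocompact lattice in a transitive group of this kind, since a torsion-free subgroup of finite index acts freely.

I) The group $\R\ltimes\exp\hat{\fr n}$ acts simply transitively. Here $\hat{\fr n}=\R^3\oplus\R^3\oplus M_3(\R)$ has the single bracket $[x,p]=xp^t$, and $s\in\R$ acts by $(x,p,q)\mapsto(e^sx,e^{-s}p,q)$. We imitate the construction of Inoue surfaces \cite{In}. Let $'$ be conjugation in $\mathcal O=\mathbb Z[\sqrt2]$. The elements $(v,v',q/2)$, with $v\in\mathcal O^3$, $q\in M_3(\mathcal O)$ and $q'=-q^t$, form a lattice in $\hat{\fr n}$ closed under the Campbell--Hausdorff product. It is preserved by $s=\log(3+2\sqrt2)$, and together they generate a cocompact lattice.

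II) The group $L\ltimes\fr w$ acts properly and transitively, where
$$
L=SU(2)\times SL(2,\C)\times\C^*,\qquad\fr w=Herm_2(\C)\oplus(\C^2\otimes\C^2),
$$
and $\lambda\in\C^*$ acts on the two summands by $|\lambda|^{-2}$ and $\lambda$. Let $K=\Q(\sqrt[3]2)$, and let $\mathcal D$ be the Hamilton quaternion algebra over $\Q$. Let ${\bf L}$ be the product of $R_{K/\Q}SL_1(\mathcal D\otimes K)$ and the norm one torus of $K$. It is $\Q$-anisotropic, because $K$ has a real place, and ${\bf L}(\R)=L$.

Consider the hermitian $3\times3$ matrices $(x_{ij})$ over $\mathcal D\otimes\bar\Q$ with zero diagonal, indexed by the embeddings of $K$. The first factor of ${\bf L}$ acts by $x_{ij}\mapsto u_ix_{ij}u_j^{-1}$. The torus acts on $x_{ij}$ through the third embedding. Letting the Galois group act on both entries and indices defines this representation over $\Q$. Its real form is $\fr w$. By Godement's criterion \cite{PR}, the stabiliser ${\bf L}(\mathbb Z)$ of a rational lattice $\fr w_{\mathbb Z}$ is cocompact in $L$. So ${\bf L}(\mathbb Z)\ltimes\fr w_{\mathbb Z}$ is the required lattice. \qed

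\section{Compact strong QKT manifolds}

\begin{thm}\label{main}
Let $M$ be a compact strong QKT manifold of dimension $4n\ge8$. Then $M$ is locally HKT, or $M$ is QK, or $n=4$ and the universal cover of $M$ is homothetic, as a QKT manifold, to $M_I$ or $M_{II}$.
\end{thm}

The proof occupies this section. We assume that $M$ is compact, strong and proper.

\subsection{The null foliation}

Suppose that $h$ is non-degenerate and put $u=\tr_hg$. By (\ref{E}), $\Delta_Xu=2u\,h(X,X)-8n|X|^2$. At a minimum of $u$ this forces $h$ to be definite. A second trace shows that $u$ is $h$-harmonic, hence constant. Then $g$ is a constant multiple of $h$ and $T=0$, which is excluded.

So $\cV=\ker h$ has rank $4k$ and $\cH=\cV^\perp$ has rank $4m$, with $k,m\ge1$. Being $D$-parallel, $\cV$ is integrable. From now on $X,X'\in\cH$ and $Y,Y',Z\in\cV$, while $U$ is arbitrary. We call $X$ {\it basic} if its class in $TM/\cV$ is $D$-parallel along the leaves.

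Let $\nabla^-=\nabla^g-\frac12T$. As $dT=0$, its curvature $R^-$ is obtained from $R$ by exchanging the two pairs of arguments \cite{GS}. Put $\Psi_XY=(\nabla^-_YX)^\cV$. Then
\begin{equation}\label{psi}
g(\Psi_XY,Z)=g(\nabla_ZX,Y)=\tfrac12(\cL_Xg+i_XT)(Y,Z),\qquad\Psi_{JX}=-\Psi_XJ.
\end{equation}
Since $\nabla^-_YX-D_YX=\nabla_XY-D_XY$ and $g(D_YX,Z)=-A_Y(Z,X)$, (\ref{nab}) gives
\begin{equation}\label{refl}
g(\Psi_XY,Z)=-A_Y(Z,X)+\tfrac12\sum_aA_{J_aY}(J_aZ,X).
\end{equation}
Thus $\Psi_X$ is the orthogonal reflection of the form $(Y,Z)\mapsto A_Y(Z,X)$ in the space of $Q$-invariant forms. In particular,
\begin{equation}\label{norm}
\sum_a|\Psi_XJ_aY|^2=\sum_a\big|A_{J_aY}(X,\cdot)|_\cV\big|^2.
\end{equation}

Let $\bar g$ be the metric induced by $g$ on $TM/\cV$. In a $D$-parallel frame along a $D$-geodesic it is the Schur complement of $g|_\cV$. Differentiating twice and using (\ref{E}), we find
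\begin{equation}\label{schur}
\tfrac12(\Delta_U\bar g)(X,X)=h(U,U)|X|^2-|U|^2h(X,X)-\sum_a\big|A_{J_aU}(X,\cdot)|_\cV\big|^2.
\end{equation}
If $h(X,X)/|X|^2$ had a positive maximum on $\cH$, then $Dh=0$ would give $(\Delta_Y\bar g)(X,X)\ge0$ there, contradicting (\ref{schur}). So $\check g=-h$ is positive definite on $TM/\cV$. The foliation is therefore Riemannian, and $D$ induces its transverse Levi-Civita connection. We put $\tau=\tr_{\check g}\bar g$.

For a $D$-parallel quaternionic subbundle $\cK\subset\cV$, define $\kappa_\cK(U)=\frac14\tr_\cK A_U$. From (\ref{first}), (\ref{refl}) and (\ref{E}) we get $\kappa_\cK(X)=\tr_\cK\Psi_X$ and
\begin{equation}\label{det}
4\sum_a(D_{J_aU}\kappa_\cK)(J_aU)=2\,{\rm rk}\,\cK\;h(U,U)-\sum_a\big|A_{J_aU}|_{\cK\times\cK}\big|^2.
\end{equation}
The form $d\kappa_\cV$ is a multiple of $\tr_\cV R^D=\tr_\cV R^0$, so it is $Q$-invariant.

Let $\nabla',\nabla''$ be the projections of $\nabla,\nabla^-$ to a leaf. The bundle $Q$ is flat along the leaf, so on its universal cover we take the $J_\alpha$ parallel. Then $\nabla'$ is a strong HKT connection, with torsion $T'=T|_\cV$ and torsion 1-form $t'=-\kappa_\cV|_\cV$. On $\cV$-valued forms along the leaf we couple $d$, $D$, $\dv$ and Lie derivatives to $\nabla''$. By (\ref{nab}), a 1-form $\psi$ satisfies $\tr D\psi=\dv\psi+\psi(t'^\#)$. We put $L=\tr Dd$.

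\begin{lem}\label{dirac}
Let $X$ be basic and $\psi=\Psi_X$. Then $d\psi$ is $Q$-invariant and $\tr D\psi=0$. If $\nabla'W=0$ and $dW^\flat$ is $Q$-invariant, then $L(\psi(W))=0$.
\end{lem}
\pf The horizontal part $C_Y$ of $\nabla^-_YX$ equals that of $\nabla_XY-D_XY$, so $C_{JY}=JC_Y$. The Codazzi equation reads
$$
g(d\psi(Y,Y'),Z)=R(X,Z,Y,Y')-g(\Psi_{C_{Y'}}Y-\Psi_{C_Y}Y',Z).
$$
As $Z\in\ker h$, $R(X,Z)$ commutes with $Q$. With (\ref{psi}), this shows that $d\psi$ is $Q$-invariant. So is $d(\psi J)=-d\Psi_{JX}$. Its trace $\sum_id(\psi J)(e_i,Je_i)=-2\tr D\psi$ therefore vanishes.

The fields $W$ and $JW$ are $\nabla'$-parallel, hence Killing. They preserve $J$, because $i_WT'=dW^\flat$ has type (1,1) and $J$ is integrable. Exchanging pairs of arguments shows that the curvature 2-form $R''$ is $Q$-invariant and that $i_WR''=i_{JW}R''=0$. For $\eta=\psi(W)$, Cartan's formula now gives
\begin{align*}
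d\eta\circ J&=\cL_W(\psi J)+i_{JW}d\psi,\\
d(d\eta\circ J)&=\cL_Wd(\psi J)+\cL_{JW}d\psi-R''\,\psi(JW).
\end{align*}
In the last line, the trace with $J$ is $-2L\eta$ on the left and zero on the right. \qed

\begin{pro}\label{hk}
The tensor $A$ vanishes on $\cV\times\cV\times\cV$. Thus the leaves are locally hyper K\"ahler.
\end{pro}
\pf Let $\mathcal C$ be the closure of a leaf. Every leaf in $\mathcal C$ is dense in it \cite{Mo}. By \cite{Ga,Ca}, $\mathcal C$ carries an $L$-harmonic probability measure $\mu$. In foliation charts, $\mu$ disintegrates into plaque measures $e^{-f}vol$ with $L^*e^{-f}=0$. The leafwise form $df$ is well defined on almost every leaf. It is bounded, with all leafwise derivatives, by the Harnack and Schauder estimates. Put $\dv_f=e^f\dv e^{-f}$. A partition of unity shows that $\int\dv_f\xi\,d\mu=0$ for every measurable leafwise 1-form $\xi$ bounded in the leafwise $C^1$ norm.

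Let $W^\flat=t'+df$. The equation $L^*e^{-f}=0$ means $\dv_fW=0$. A strong HKT manifold satisfies $Ric'=\nabla't'$ \cite[Proposition 3.3]{Iv}. So $\Phi=\nabla'W^\flat$ is the weighted Ricci tensor $Ric'+\nabla'df$. Its contracted Bianchi identity for $dT'=0$ (see \cite{GS}) is
$$
\sum_i(\nabla'_{e_i}\Phi)(e_i,\cdot)-\Phi(df^\#,\cdot)=\tfrac12dS_f.
$$
Here $S_f=Scal-\frac1{12}|T'|^2+2\dv df-|df|^2$, and $Scal$ is the Riemannian scalar curvature of the leaf. Therefore
$$
|\Phi|^2=\dv_f\big(\Phi(\cdot,W)-\tfrac12S_fW^\flat\big),
$$
and $\nabla'W=0$ almost everywhere.

As $dW^\flat=dt'$ is $Q$-invariant, Lemma~\ref{dirac} applies to $\eta_X=\Psi_XW$. In the following sums $X$ runs over a $\check g$-orthonormal basic frame, and the sums do not depend on that frame. Integrating $L\sum|\eta_X|^2=2\sum|\nabla''\eta_X|^2$, we get $\nabla''\eta_X=0$. The equation $\tr D\Psi_X=0$ reads $\dv_f\Psi_X=-\eta_X$. Hence
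$$
\dv_f\sum g(\Psi_X\cdot,\eta_X)=-\sum|\eta_X|^2,
$$
and every $\eta_X$ vanishes. By (\ref{psi}), (\ref{norm}) and (\ref{schur}), $\Delta_W\tau=8m|W|^2$.

The length of $W$ is constant on almost every leaf. Such a leaf accumulates at a maximum point of $\tau|_{\mathcal C}$, where $\Delta_Y\tau\le0$ for all $Y$. So $W=0$, and $\tr Dt'=\dv_ft'$ has integral zero. By (\ref{det}), $4\tr Dt'$ is the squared norm of $A|_{\cV\times\cV\times\cV}$. This tensor thus vanishes on a leaf of $\mathcal C$, hence on all of $\mathcal C$. \qed

\begin{pro}\label{flat}
The leaves are flat, and $\Psi_X$ is parallel along them for basic $X$.
\end{pro}
\pf Let $\tilde F_x$ be the universal cover of the leaf through $x$. Transport along a horizontal path of $\check g$-length $l$ gives a diffeomorphism between such covers \cite{BH2}. It is $e^{Cl}$-bi-Lipschitz, since $\Psi$ is bounded. So the pointed space $\tilde F_x$ depends continuously on $x$.

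We follow the argument of Cheeger and Gromoll \cite{CG}. As $\tilde F_x$ is complete and Ricci flat, it splits as $\R^{b(x)}\times K_x$, where $K_x$ has no line. The function $b$ is upper semicontinuous, hence constant on each leaf closure. If $K_x$ were non-compact, moving along a ray would produce a limit in the same leaf closure with an additional line. So $K_x$ is compact. Then $b(x)$ is the order of volume growth, and it is constant on $M$. The Euclidean directions are the fixed vectors of the restricted leafwise holonomy. Having constant rank, they form a smooth quaternionic subbundle of $\cV$. Let $\cK$ be its orthogonal complement in $\cV$.

A bounded tensor field on $\R^b\times K$ killed by the rough Laplacian is parallel, as one sees by expanding it in eigensections on $K$. Let $X$ be basic and let $e$ be a parallel vector field. We use this fact three times.

First, $\Psi_Xe$ is parallel by Lemma~\ref{dirac}. Second, the 1-form $g(\Psi_X\cdot,e)$ is co-closed by the same lemma. Its differential is a closed primitive (1,1)-form, hence co-closed too. By Bochner's formula, $\Psi_X^*e$ is parallel. Thus $\Psi_X$ preserves the splitting, and its Euclidean block is parallel. Third, $d\kappa_\cV(Y,X)=Y(\kappa_\cV(X))$, so the $Q$-invariance of $d\kappa_\cV$ gives the Cauchy--Riemann equations for $\kappa_\cV(X)$ and $\kappa_\cV(JX)$. Hence $\tr\Psi_X$ is constant along the leaf, and so is $\tr_\cK\Psi_X$.

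Transport along $X$ gives a family of metrics on $\tilde F$ with $\dot g=\Psi_X+\Psi_X^*$. Take a smooth family of functions $u$ with parallel gradient $e$. Differentiating $\nabla'du=0$ gives $\nabla'd\dot u=-\frac12\nabla'_e\dot g$, since $\dot g(e,\cdot)$ is parallel. The trace over $\cK$ vanishes, so $\dot u$ is constant along the compact factors. This means that $[X,\cK]\subset\cK$. By (\ref{refl}), also $D_YX\in\cK$ for $Y\in\cK$. Hence $\cK$ is $D$-parallel.

Suppose that $\cK\ne0$. Then $v(x)=vol(K_x)$ is a smooth function on $M$ with $d\log v=\kappa_\cK$. By (\ref{det}), $\Delta_X\log v<0$ for $X\ne0$. This is impossible at a minimum of $v$. \qed

\subsection{The transverse geometry}

\begin{pro}\label{triple}
The universal cover of $M$ is the QKT manifold of an admissible triple.
\end{pro}
\pf Let $X$ be basic. By (\ref{norm}), (\ref{schur}) and Proposition~\ref{flat}, the bounded function $\bar g(X,X)$ has constant Laplacian on $\tilde F=\R^{4k}$. So it is constant along the leaves, and
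\begin{equation}\label{cliff}
\sum_a|\Psi_XJ_aY|^2=\check g(X,X)|Y|^2.
\end{equation}
Take the $\check g$-trace of (\ref{schur}) over $X$ and over horizontal $U$. It shows that the transverse Laplacian of $\tau$ is a negative multiple of the squared norm of $A_{X'}(X,Y)$. By the maximum principle, $\tau$ is constant and $g(D_{X'}X,Y)=-A_{X'}(X,Y)=0$. So $\cH$ is integrable. The trace over $X$ alone then shows that $\bar g$ is a constant multiple of $\check g$. We rescale $g$ so that $\bar g=\check g$. By (\ref{dF}), the only non-zero components of $T$ are $T(X,Y,Z)$.

By \cite{BH1}, the universal cover of $M$ is a product $N\times V$ whose factors are tangent to $\cH$ and $\cV$. Since $\Psi_X$ is parallel along the leaves, they all induce the same affine structure on $V=\R^{4k}$, and $g,T$ are translation invariant. So (\ref{model}) holds for some $G$ and $B$.

Formula (\ref{graph}) defines a map $z\mapsto V_+(z)$ from $N$ to the symmetric space of $O(V\oplus V^*)$. By (\ref{der}), its differential is $-\Psi$, and the induced connection on $V_+$ is $\nabla$. By (\ref{cliff}), it is a homothetic immersion. Its second fundamental form $\Pi$ is symmetric, and (\ref{psi}) gives $\Pi(X,JX')=-\Pi(X,X')J$. Computing $\Pi(J_1X,J_2X')$ in two ways yields $\Pi=0$.

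So $N$ is a complete totally geodesic submanifold. Its isometry algebra $\fr g\subset\fr{so}(V\oplus V^*)$ is generated by the operators $\hat\Psi_X$ with blocks $\Psi_X:V_+\to V_-$ and $\Psi_X^*:V_-\to V_+$. By Proposition~\ref{curv}, $N$ is QK of negative scalar curvature (Einstein and self-dual if $m=1$), hence a Wolf space. Finally, (\ref{psi}) and (\ref{cliff}) show that
$$
[\hat\Psi_X,\hat\Psi_{J_\alpha X}]+[\hat\Psi_{J_\beta X},\hat\Psi_{J_\gamma X}]
$$
equals $-\check g(X,X)J_\alpha$ on $V_+$ and zero on $V_-$. By (\ref{psi}), these three operators act on $T_zN$ as $Q$, so they span $\fr{sp}(1)_z$. \qed

\subsection{Lattices}

It remains to decide which triples have compact quotients.

Let $\Gamma=\pi_1(M)$. An element of $\Gamma$ acts by an isometry of $N$ and an affine map of $V$. It preserves $G$, and it preserves $B$ up to a constant form. So it determines an element of $O(\VV)$ stabilising $\Lambda$ and normalising $\fr g$. Let $S$ be the identity component of the real Zariski closure of these elements. After passing to finite index, $\Gamma$ is a cocompact lattice in $S\ltimes V$.

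The element $\sigma=-1\in Sp(1)_z$ acts by $\mp1$ on $V_\pm(z)$. So $\tr_\VV\sigma=0$, and the centraliser of $\fr g$ in $O(\VV)$ is compact, with Lie algebra $\fr c$, say. The group $S$ is algebraic and cocompact on $N$. By the structure of cocompact subgroups \cite{Wi}, its Lie algebra lies in $\fr p\oplus\fr c$ for a parabolic subalgebra $\fr p\subset\fr g$, and contains
\begin{itemize}
\item the nilradical $\fr n$ of $\fr p$,
\item a maximal split abelian subalgebra $\fr a$ of a Levi factor,
\item the non-compact simple ideals of that Levi factor.
\end{itemize}
As $\sigma\Lambda\ne\Lambda$, we have $\fr p\ne\fr g$. Let $E\in\fr a$ be the grading element of $\fr p$, so that $\fr n=\fr g_1\oplus\dots\oplus\fr g_d$ is generated by $\fr g_1$.

\begin{lem}\label{rat}
The Lie algebra $\hat{\fr n}=\fr n\ltimes V$ has a rational structure with a $\Gamma$-invariant lattice. On every $S$-invariant rational subquotient, $\fr a$ acts with trace zero.
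\end{lem}
\pf Consider the closure of the image of $\Gamma$ in the semisimple quotient of $S\ltimes V$. Its identity component is solvable by Auslander's theorem \cite[8.24]{Ra}, and normal by Zariski density. So it is trivial, and $\Gamma$ meets the radical in a lattice \cite[1.13]{Ra}. By Mostow's theorem \cite[3.5]{Ra}, $\Gamma$ meets the nilradical in a lattice.

An element of $S$ acting trivially on $V$ acts trivially on $\Lambda=V^*$, so it is unipotent. Hence the nilradical is $\exp\hat{\fr n}$, and Malcev's theorem gives the rational structure. On an invariant rational subquotient, $\Gamma$ has determinant $\pm1$, so $S$ has determinant 1. \qed

We draw two consequences. First, let $\fr w=\fr g_1\oplus V/\fr nV$ be the abelianisation of $\hat{\fr n}$. The Zariski closure ${\bf L}$ of $\Gamma$ in $GL(\fr w)$ is defined over $\Q$. So the sum of all irreducible submodules of $\fr w\otimes\C$ of a given dimension is rational. By Lemma~\ref{rat},
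\begin{equation}\label{gal}
\mbox{no such sum equals }\fr g_1\otimes\C.
\end{equation}

Second, let $\Lambda_j\subset\Lambda$ consist of the vectors killed by all products of $j$ elements of $\fr n$. The $j$-th quotient of the lower central series of $\hat{\fr n}$ is $\fr g_j\oplus(\Lambda_j/\Lambda_{j-1})^*$. Therefore
\begin{equation}\label{layer}
\tr_{\fr g_j}=\tr_{\Lambda_j/\Lambda_{j-1}}\quad\mbox{on }\fr a,\qquad j\ge1.
\end{equation}
For an irreducible summand $\mathbb U$ of $\VV$, let $w=w(\mathbb U)$ be the largest eigenvalue of $E$. The eigenvalues of $E$ on $\Lambda_j/\Lambda_{j-1}$ have the form $w-j+1$. Taking $j=d$, we see that
\begin{equation}\label{top}
w>d-1\quad\mbox{for some summand.}
\end{equation}

Suppose that $d-1\le w\le d$ for all non-trivial summands. The quotients with $j\le d$ then have non-negative eigenvalues. Those with $j>d$ have non-positive eigenvalues, which vanish by (\ref{layer}). So $\Lambda\subset\VV_{\ge0}$ and $\Lambda=\Lambda^\perp\supset\VV_{>0}$, where subscripts denote eigenvalues of $E$. In this case (\ref{layer}) gives
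\begin{equation}\label{count}
j\dim\fr g_j=\sum_{\mathbb U}(w-j+1)\dim\mathbb U_{w-j+1},\qquad1\le j\le d.
\end{equation}

\medskip\noindent{\it Proof of Theorem~\ref{main}.} The algebra $\fr{sp}(1)_z$ belongs to the highest root of $\fr g\otimes\C$ \cite{Wo}, and its weights on $\VV$ are $0,\pm1$. So the non-trivial constituents of $\VV\otimes\C$ are among the following:
\begin{itemize}
\item exterior powers of the standard module in type $A$, and primitive exterior powers in type $C$;
\item vector and spin (or half-spin) modules in types $B$ and $D$;
\item the modules of dimensions $7,26,27,56$ in types $G_2,F_4,E_6,E_7$.
\end{itemize}
There are none in type $E_8$. We go through Wolf's list, treating $\fr{sp}(1,1)$ and $\fr{su}(2,2)$ as $\fr{so}(4,1)$ and $\fr{so}(4,2)$.

\medskip\noindent{\it Exceptional algebras.} On the modules of dimensions $26,27,56$, $\sigma$ has trace $2,3,8$. This contradicts $\tr_\VV\sigma=0$. For $G_2$, $d-w$ is the value on $E$ of the sum of the simple roots. It is at least 1, contradicting (\ref{top}).

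\medskip\noindent{\it The algebra $\fr{sp}(m,1)$, $m\ge2$.} Here $d=2$, $\dim\fr g_2=3$ and $w\in\{1,2\}$. For $j=2$, (\ref{count}) expresses 6 as a sum of dimensions of spaces $\mathbb U_1$. Each of these is a quaternionic vector space under the factor $\fr{sp}(1)\subset\fr{gl}(1,\HH)$ of the Levi subalgebra. This is impossible.

\medskip\noindent{\it The algebra $\fr{su}(m,2)$, $m\ne2$.} For $m=1$ we have $d=2$ and $w=1$, contradicting (\ref{top}). For $m\ge3$, $E$ has eigenvalues $\pm z_1,\pm z_2,0$ on $\C^{m+2}$, with $(z_1,z_2)=(1,0),(2,1)$ or $(1,1)$. Since $d=2z_1$ and $w\le z_1+z_2$, (\ref{top}) leaves only $(1,1)$, and some $\bigwedge^j\C^{m+2}$ with $2\le j\le m$ must occur.

Write $\C^{m+2}=U\oplus\C^{m-2}\oplus\sigma U$ for the eigenspaces of $E$. The terms $U\otimes\sigma U\otimes\bigwedge^{j-2}\C^{m-2}$ make up a non-degenerate isotypic component of $\VV\otimes\C$ for the Levi factor $\fr{sl}(2,\C)$. As $\Lambda$ is invariant and maximal isotropic, the real form of this component has neutral signature, so $\sigma$ has trace zero on it. But $\sigma$ has trace $-2$ on $U\otimes\sigma U\subset\bigwedge^2\C^{m+2}$, and is trivial on $\C^{m-2}$. This is a contradiction.

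\medskip\noindent{\it The algebra $\fr{so}(4,m)$.} Write $E=(z_1,z_2,z_3,z_4)$ in the usual coordinates, with $z_i=0$ for $i>m$. Then $d=z_1+z_2$. We have $w=z_1$ on the vector module, and $w=\frac12\sum z_i$ on spin modules (with $\pm z_4$ if $m=4$). Let $r$ be the multiplicity of the vector module, and $16s$ the dimension of the spinor part of $\VV$.

For $m\ge5$, $s$ is an integer, and $r=0$ because $\sigma$ has trace zero on spin modules and positive trace on the vector module. Up to triality when $m=4$, (\ref{top}) leaves five gradings. Formula (\ref{count}) applies to each and gives the following equations.
$$
\begin{array}{lll}
E=(1,1,1,1),&m\ge5:&12=4s,\quad4(m-4)=2s;\\
E=(2,1,1,1),&m\ge5:&9=2s;\\
E=(2,2,2,1),&m\ge5:&12=3s/2,\quad9=9s/2;\\
E=(1,1,1,0),&m\ge3:&6=3s,\quad3(m-2)=3s+3r;\\
E=(1,0,0,0),&m\ge1:&m+2=4s+r.
\end{array}
$$
The first three have no solutions. The fourth forces $m=4$, $s=2$, $r=0$. Then $\fr g_1$ is a sum of two absolutely irreducible 3-dimensional modules, and $V/\fr nV$ has dimension 4. The central element $(0,0,0,1)$ of the Levi factor acts on $V/\fr nV$ with eigenvalues $\pm\frac12$, and with trace zero by (\ref{layer}). So $V/\fr nV$ has no 3-dimensional constituent, contradicting (\ref{gal}). Hence $E=(1,0,0,0)$ and $\Lambda\supset\VV_{>0}$.

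Let $m=1$. The real spin module has dimension 8, so $(r,s)=(3,0)$ or $(1,\frac12)$. In the second case the centre of $\hat{\fr n}$ is $V_{-1/2}\oplus V_0$. Indeed, $\fr n\VV_{-1}$ is positive definite, so it injects into $V$. On this centre $E$ has trace $-2$, contradicting Lemma~\ref{rat}. The first case is $M_I$.

Let $m\ge2$. Then $\Lambda$ is invariant under $\fr{so}(3,m-1)$. The non-degenerate isotypic component $\R^{3,m-1}\otimes\R^r$ has no non-zero isotropic submodule, since the form on $\R^r$ is definite. So $r=0$. Then $\VV$ is a sum of spin modules, $\Lambda=\VV_{1/2}$, and $8k=\dim\VV=4(m+2)$. Thus $m$ is even and $2^{m/2+1}$ divides $4(m+2)$, which gives $m=2,4$ or $6$.

The case $m=2$ is $M_{II}$. For $m=4$, $\fr g_1$ is the 6-dimensional module of $\fr{so}(3,3)=\fr{sl}(4,\R)$, while every submodule of $V\otimes\C$ has dimension divisible by 4. This contradicts (\ref{gal}).

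For $m=6$ we have $\VV=\C^{16}$ and $\fr c=\fr u(1)$. The derived group ${\bf L}'$ is a $\Q$-form of $Spin_8$ with real form $Spin(3,5)$, and $\fr w\otimes\C$ is the sum of its three 8-dimensional modules. As $\Gamma$ is cocompact and preserves a lattice in $\fr w$, ${\bf L}'$ is $\Q$-anisotropic by Godement's criterion.

However, ${\bf L}'$ is quasi-split at every place. This is clear over $\R$. Over $\Q_p$, trialitarian groups are quasi-split \cite{Ti}. Otherwise one of the three summands of $\fr w$ is defined over $\Q_p$, and ${\bf L}'=Spin(q)$ for a quadratic form $q$ of rank 8. If the discriminant of $q$ is non-trivial, its Witt index is 3. If it is trivial, the two half-spin summands are also defined over $\Q_p$. The Clifford invariant of $q$ then vanishes, and $q$ is hyperbolic.

By Harder's Hasse principle for projective homogeneous varieties \cite{Ha}, ${\bf L}'$ has a Borel subgroup over $\Q$. This contradicts anisotropy and completes the proof. \qed

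\noindent{\bf Remark 2.} Both exceptional spaces are contractible. In particular, a compact simply connected strong QKT manifold of any dimension $4n\ge8$ is HKT or QK.

\begin{thebibliography}{99}
\small
\bibitem{Be} E. Bergshoeff, S. Cucu, T. de Wit, J. Gheerardyn, S. Vandoren, A. Van Proeyen, {\it The map between conformal hypercomplex/hyper-K\"ahler and quaternionic(-K\"ahler) geometry}, hep-th/0411209.
\bibitem{BH1} R. Blumenthal, J. Hebda, {\it De Rham decomposition theorems for foliated manifolds}, Ann. Inst. Fourier 33 (1983).
\bibitem{BH2} R. Blumenthal, J. Hebda, {\it Ehresmann connections for foliations}, Indiana Univ. Math. J. 33 (1984).
\bibitem{BFGV} B. Brienza, A. Fino, G. Grantcharov, M. Verbitsky, {\it On the structure of compact strong HKT manifolds}, arXiv:2505.06058.
\bibitem{Ca} A. Candel, {\it The harmonic measures of Lucy Garnett}, Adv. Math. 176 (2003).
\bibitem{CG} J. Cheeger, D. Gromoll, {\it The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Diff. Geom. 6 (1971).
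\bibitem{GJS} M. Garcia-Fernandez, J. Jordan, J. Streets, {\it Non-K\"ahler Calabi--Yau geometry and pluriclosed flow}, J. Math. Pures Appl. 177 (2023).
\bibitem{GS} M. Garcia-Fernandez, J. Streets, {\it Generalized Ricci Flow}, AMS, 2021.
\bibitem{Ga} L. Garnett, {\it Foliations, the ergodic theorem and Brownian motion}, J. Funct. Anal. 51 (1983).
\bibitem{Ha} G. Harder, {\it Bericht \"uber neuere Resultate der Galoiskohomologie halbeinfacher Gruppen}, Jber. DMV 70 (1968).
\bibitem{HOP} P. S. Howe, A. Opfermann, G. Papadopoulos, {\it Twistor spaces for QKT manifolds}, Comm. Math. Phys. 197 (1998), hep-th/9710072.
\bibitem{In} M. Inoue, {\it On surfaces of class $VII_0$}, Invent. Math. 24 (1974).
\bibitem{Iv} S. Ivanov, {\it Geometry of quaternionic K\"ahler connections with torsion}, J. Geom. Phys. 41 (2002), math/0003214.
\bibitem{IM} S. Ivanov, I. Minchev, {\it Quaternionic K\"ahler and hyperK\"ahler manifolds with torsion and twistor spaces}, J. Reine Angew. Math. 567 (2004), math/0112157.
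\bibitem{MS} F. Mart\'\i n Cabrera, A. Swann, {\it The intrinsic torsion of almost quaternion-Hermitian manifolds}, Ann. Inst. Fourier 58 (2008), arXiv:0707.0939.
\bibitem{Mo} P. Molino, {\it Riemannian Foliations}, Birkh\"auser, 1988.
\bibitem{MoS} A. Moroianu, P. Schwahn, {\it Geometries with parallel, skew-symmetric and closed torsion}, arXiv:2605.13227.
\bibitem{OP} A. Opfermann, G. Papadopoulos, {\it Homogeneous HKT and QKT manifolds}, math-ph/9807026.
\bibitem{PR} V. Platonov, A. Rapinchuk, {\it Algebraic Groups and Number Theory}, Academic Press, 1994.
\bibitem{PS} Y. S. Poon, A. Swann, {\it Superconformal symmetry and hyperK\"ahler manifolds with torsion}, Comm. Math. Phys. 241 (2003), math/0111276.
\bibitem{Ra} M. S. Raghunathan, {\it Discrete Subgroups of Lie Groups}, Springer, 1972.
\bibitem{Ti} J. Tits, {\it Classification of algebraic semisimple groups}, Proc. Sympos. Pure Math. 9 (1966).
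\bibitem{Wi} D. Witte, {\it Cocompact subgroups of semisimple Lie groups}, Contemp. Math. 110 (1990).
\bibitem{Wo} J. A. Wolf, {\it Complex homogeneous contact manifolds and quaternionic symmetric spaces}, J. Math. Mech. 14 (1965).
\end{thebibliography}
\end{document}
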